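\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OS}{\mathcal{O}\mathrm{S}t_3}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short classification of the representations of the\\[1mm]
$\mathrm{S}_3$ Dunkl total angular momentum algebra}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We revisit the classification, by De Bie, Oste and Van der Jeugt, of the finite-dimensional irreducible representations of the symmetry algebra of the $\mathrm{S}_3$ Dunkl Dirac equation. Multiplying one generator by a reflection reduces the commutation and Casimir relations to $(X\pm Y)^2=(L\pm C)^2$, where $L$ is central and $C$ is a multiple of an idempotent. The irreducible representations can then be read off from the zeros and the pole of one rational function, and their unitarity from its sign. The proof uses only linear algebra and covers every non-zero value of the deformation parameter. It also corrects one family in the original list and supplies two that were missing.
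\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the classification of the finite-dimensional irreducible representations of the $\mathrm{S}_3$ Dunkl total angular momentum algebra, including the conditions for unitarity. We first recall where this algebra comes from.

The spatial part of the free Dirac Hamiltonian is a multiple of $\sum_j e_j\partial_{x_j}$, with $e_1,e_2,e_3$ generators of a Clifford algebra. It commutes with the components of the total angular momentum, which span $\mathfrak{so}(3)$. Passing from partial derivatives to the Dunkl operators~\cite{Dunkl} of a reflection group deforms this Lie algebra. The group $(\mZ_2)^3$ leads to the Bannai--Ito algebra~\cite{DGV}, and the symmetries for an arbitrary group were found in~\cite{DOVsym}.

The case of $\mathrm{S}_3$ was studied by De Bie, Oste and Van der Jeugt~\cite{DOV}, whose main result is the classification considered here. They introduce quadratic ladder operators $K_\pm$ and factorize the quartic elements $K_\pm K_\mp$. They then recover the action of the generators by division and solve the conditions for finite dimension case by case, with separate arguments where a denominator vanishes. The same ladder operators were later used for the product of a dihedral group with $\mZ_2$~\cite{DLOV,LR}, and the method was extended to two dihedral factors in~\cite{DLO}. As noted in~\cite{DLOV}, the $\mathrm{S}_3$ case is not a specialization of that work. We know of no other proof for $\mathrm{S}_3$.

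Our simplification is to replace the generator $O_+$ of~\cite{DOV} by its product $Y$ with a reflection. Only two substantial relations remain, and completing a square turns them into
\[
XF=-FX,\qquad F^2=(L^2-X^2)(1-C^2X^{-2}).
\]
This step replaces the quartic factorization. It is also reversible, so it proves that the representations exist as well as restricting them. It fails at one weight only, which we treat directly.

Several ingredients are borrowed. The combinations $O_0,O_\pm,N_\pm$ and the commuting operators that define weights are those of~\cite{DOV}. The operator $F$ is modelled on the intertwiners of graded and double affine Hecke algebras~\cite{Lusztig,Cherednik}. Our relations resemble those of the degenerate double affine Hecke algebra of~\cite{Groenevelt}, which was identified with the Bannai--Ito algebra in~\cite{GVZ}. Describing irreducible modules by consecutive zeros of a function is standard for generalized Weyl algebras~\cite{Bavula}. For the Bannai--Ito algebra, Huang~\cite{Huang} showed that the generators need not be diagonalizable on irreducible modules, and the same happens here. The proof below relies on none of these results.

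The list in the arXiv text of~\cite{DOV}, to which all our references point, is not correct as it stands, so we prove a corrected statement. The differences are given in Remark~\ref{rem:compare}. The construction of polynomial eigenfunctions in~\cite[Section 5]{DOV} is a separate result that we do not revisit.

Section~\ref{sec:alg} defines the algebra and derives the new presentation. Section~\ref{sec:rep} contains the classification, which is summarized in Theorem~\ref{main}. In Section~\ref{sec:expl} we write out two families and compare with~\cite{DOV}.

\section{Symmetry algebra of the \texorpdfstring{$\mathrm{S}_3$}{S3} Dunkl Dirac operator}\label{sec:alg}

Throughout, $\kappa$ is a non-zero complex number and $\omega=e^{2\pi\ii/3}$. Let $g_{ij}$ exchange the coordinates $x_i$ and $x_j$ of $\mathbb{R}^3$, let $e_ie_j+e_je_i=2\delta_{ij}$, and put
\[
\cD_i=\partial_{x_i}+\kappa\sum_{j\ne i}\frac{1-g_{ij}}{x_i-x_j},\qquad
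\underline D=\sum_i e_i\cD_i,\qquad \underline x=\sum_i e_ix_i .
\]
For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, the symmetries of $\underline D$ are
\begin{gather*}
G_{ij}=\tfrac1{\sqrt2}\,g_{ij}(e_i-e_j),\qquad O_i=\tfrac{\kappa}{\sqrt2}(G_{ij}-G_{ki}),\qquad
O_{123}=\tfrac12([\underline D,\underline x]-1)e_1e_2e_3,\\
O_{ij}=x_i\cD_j-x_j\cD_i+\tfrac12e_ie_j+O_ie_j-O_je_i .
\end{gather*}
The classification concerns the algebra in abstract form, given by the relations of~\cite[Theorem 1 and (3.4)]{DOV}. To state them, write
\[
(J_0,J_1,J_2)=(O_{12},O_{23},O_{31}),\qquad (s_0,s_1,s_2)=(G_{12},G_{23},G_{31}),\qquad r=G_{123}=s_0s_1,
\]
with indices read modulo $3$.

\begin{defi}\label{def}
The algebra $\OS$ is generated by the group algebra of $\mathrm{S}_3$, with transpositions $s_0,s_1,s_2$, by $J_0,J_1,J_2$ and by a central element $O_{123}$, subject to
\begin{align}
s_bJ_as_b&=-J_{-a-b},\label{d1}\\
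[J_{a+2},J_{a+1}]&=J_a+\sqrt2\,\kappa\,O_{123}(s_{a+2}-s_{a+1})+\tfrac32\kappa^2(r-r^{-1}),\label{d2}\\
O_{123}^2&=J_0^2+J_1^2+J_2^2-\tfrac32\kappa^2(r+r^{-1})+3\kappa^2-\tfrac14 .\label{d3}
\end{align}
For real $\kappa$, a representation is unitary if it has an inner product for which the $s_a$ are self-adjoint, while the $J_a$ and $O_{123}$ are skew-adjoint.
\end{defi}

Put $\hat J_m=\sum_a\omega^{ma}J_a$ and, following~\cite{DOV},
\[
O_0=-\tfrac{\ii}{\sqrt3}\,\hat J_0,\qquad O_\pm=-\ii\sqrt{\tfrac23}\,\hat J_{\pm1},\qquad N_\pm=\sum_a\omega^{\pm a}s_a .
\]
Our generators are
\begin{equation}\label{gens}
s=s_0,\qquad \rho=\omega r^{-1},\qquad X=O_0-\tfrac12,\qquad Y=-\ii\,O_+s,\qquad L=-\ii\,O_{123},
\end{equation}
and we abbreviate $C=\kappa(1+\rho+\rho^2)$.

\begin{prop}\label{pres}
The algebra $\OS$ is generated by $s,\rho,X,Y$ and the central element $L$, with defining relations
\begin{gather}
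s^2=\rho^3=1,\qquad s\rho s=\omega^{-1}\rho^{-1},\qquad \rho X=X\rho,\qquad sXs=-X-1,\label{R1}\\
\rho Y=Y\rho^{-1},\qquad XY+YX=2LC,\qquad X^2+Y^2=L^2+C^2 .\label{R2}
\end{gather}
Unitarity means that $s,X,Y,L$ are self-adjoint and $\rho$ is unitary.
\end{prop}

\begin{proof}
Relation~\eqref{d1} is equivalent to
\[
sO_0s=-O_0,\qquad rO_0=O_0r,\qquad rO_+=\omega^{-1}O_+r,\qquad O_-=-sO_+s .
\]
The last equation eliminates $O_-$, so that $O_+=\ii Ys$ and $O_-=-\ii sY$. The others, together with the relations of $\mathrm{S}_3$, are~\eqref{R1} and $\rho Y=Y\rho^{-1}$.

Next we have the identities
\[
[\hat J_m,\hat J_n]=(\omega^{n-m}-\omega^{m-n})\sum_a\omega^{(m+n)a}[J_{a+2},J_{a+1}],\qquad
\sum_aJ_a^2=-O_0^2-\tfrac12(O_+O_-+O_-O_+).
\]
They show that \eqref{d2} and~\eqref{d3} are equivalent to
\begin{align*}
[O_0,O_\pm]&=\pm O_\pm+2\ii\kappa LN_\pm,\\
O_+O_--O_-O_+&=2O_0-3\sqrt3\,\ii\,\kappa^2(r-r^{-1}),\\
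O_+O_-+O_-O_+&=2L^2-2O_0^2-\tfrac12+3\kappa^2(2-r-r^{-1}).
\end{align*}
Here $\kappa N_+=Cs$, because $s_a=r^{-a}s$, and $C^2=3\kappa^2(1+\omega^2r+\omega r^{-1})$. Replace the last two lines by half their sum and half their difference. The four relations become
\[
[O_0,O_+]-O_+=2\ii LCs,\qquad O_+O_-=L^2+C^2-X^2,
\]
and the conjugates of these two by $s$. The left-hand sides equal $\ii(XY+YX)s$ and $Y^2$, which gives~\eqref{R2}.

Finally, the $J_a$ are skew-adjoint exactly when $O_0^\dagger=O_0$ and $O_+^\dagger=O_-$. For self-adjoint $s$, this says $X^\dagger=X$ and $Y^\dagger=Y$.
\end{proof}

\section{Representations}\label{sec:rep}

By Schur's lemma, $L$ acts as a scalar on a finite-dimensional irreducible representation. From now on $L$ is a fixed complex number.

A \emph{weight} is an element $\alpha=(t,\ell)$ of the group $\mC\times\mZ/3\mZ$, and we set $\delta=(1,1)$. The weight space $V_\alpha$ consists of the vectors $v$ that satisfy $\rho v=\omega^\ell v$ and are killed by a power of $X-t$. By an \emph{eigenvector} we always mean a joint eigenvector of $X$ and $\rho$. Relation~\eqref{R1} gives $sV_\alpha=V_{-\alpha-\delta}$. On $V_{\pm\alpha}$ the element $C$ is the scalar $c_\ell$, where $c_\ell=3\kappa$ if $3\mid\ell$ and $c_\ell=0$ otherwise. Define
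\begin{equation}\label{q}
q(\alpha)=q_\ell(t)=(L^2-t^2)\Big(1-\frac{c_\ell^2}{t^2}\Big),
\end{equation}
read as a rational function of $t$. Then $q(-\alpha)=q(\alpha)$. If $L\ne0$, the only pole of $q$ is the weight $0=(0,0)$, and if $L=0$ there is no pole. A weight that is not a pole is called \emph{regular}. On the space $V_\alpha$ of a regular weight we put
\[
B=Lc_\ell X^{-1},\qquad F=Y-B,
\]
where $B=0$ is understood if $Lc_\ell=0$.

\begin{prop}\label{key}
Let $s,\rho,X$ be operators on a space $V$ satisfying~\eqref{R1}, let $Y$ be any operator on $V$, and let $\alpha=(t,\ell)$ be regular. Then~\eqref{R2} holds on $V_\alpha+V_{-\alpha}$ if and only if, on that space,
\begin{equation}\label{F}
\rho F=F\rho^{-1},\qquad XF=-FX,\qquad F^2=q_\ell(X).
\end{equation}
In that case $FV_{\pm\alpha}\subset V_{\mp\alpha}$.
\end{prop}

\begin{proof}
We have $XB+BX=2LC$. Also $\rho B=B\rho^{-1}$, since $B=0$ unless $\rho=1$. So the first two relations of~\eqref{R2} are equivalent to the first two of~\eqref{F}. These imply $FV_{\pm\alpha}\subset V_{\mp\alpha}$ and $FB=-BF$, hence $Y^2=F^2+B^2$. The third relation of~\eqref{R2} now reads $F^2=L^2+C^2-X^2-B^2=q_\ell(X)$.
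\end{proof}

On regular weight spaces we may therefore use $F$ instead of $Y$ to define modules and to test submodules and homomorphisms. Wherever they are defined, $Fs$ raises weights by $\delta$ and $sF$ lowers them by $\delta$. We distinguish two cases, according to whether the pole occurs as a weight.

\subsection{Regular case}

\begin{defi}
A segment of length $N\ge1$ is a sequence $\sigma=(\alpha_0,\dots,\alpha_N)$ of regular weights $\alpha_j=\alpha_0+j\delta$ such that $q(\alpha_j)=0$ exactly for $j=0$ and $j=N$. Its opposite is the segment $-\sigma=(-\alpha_N,\dots,-\alpha_0)$, and $\sigma$ is symmetric if $\sigma=-\sigma$.
\end{defi}

Let $a_j$ be the principal square root of $q(\alpha_j)$, so that $a_0=a_N=0$. Let $M(\sigma)$ have a basis of eigenvectors $v_0^+,\dots,v_{N-1}^+$ and $v_1^-,\dots,v_N^-$, where $v_j^\pm$ has weight $\pm\alpha_j$, and put
\begin{equation}\label{M}
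sv_{j-1}^+=v_j^-,\qquad sv_j^-=v_{j-1}^+,\qquad Fv_j^\pm=a_jv_j^\mp .
\end{equation}
Thus $F$ kills the two ends of the chain
\[
v_0^+\overset{s}{\longleftrightarrow}v_1^-\overset{F}{\longleftrightarrow}v_1^+\overset{s}{\longleftrightarrow}\ \cdots\ \overset{F}{\longleftrightarrow}v_{N-1}^+\overset{s}{\longleftrightarrow}v_N^- .
\]
Relations \eqref{R1} and~\eqref{F} hold by construction, so $M(\sigma)$ is a representation of dimension $2N$. Reversing the chain gives an isomorphism $\theta\colon M(\sigma)\to M(-\sigma)$, $v_j^\pm\mapsto v_{N-j}^\mp$. If $\sigma$ is symmetric, $\theta$ is an involution. Its eigenspaces $M^\pm(\sigma)$ are then submodules, with bases $v_j^+\pm\theta v_j^+$ for $0\le j<N$.

\begin{prop}\label{reg}
The finite-dimensional irreducible representations all of whose weights are regular are $M(\sigma)\cong M(-\sigma)$ for non-symmetric $\sigma$, and $M^+(\sigma)$, $M^-(\sigma)$ for symmetric $\sigma$. There are no other isomorphisms among them.
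\end{prop}

\begin{proof}
If $\beta$ is the weight of $v_j^\pm$, then $\beta$ and $\beta+\delta$ are consecutive terms of $\pm\sigma$. Two consecutive terms determine a segment. Hence any one weight of $M(\sigma)$ determines $\sigma$ up to sign, and two basis vectors can share a weight only if $\sigma$ is symmetric. Each listed module thus has a basis with distinct weights, in which $s$ and $F$ lead from any basis vector to a non-zero multiple of any other. So it is irreducible. The modules $M^\pm(\sigma)$ are not isomorphic, because $s(Fs)^{N-1}$ acts on their weight space for $\alpha_0$ as $\pm a_1\cdots a_{N-1}$.

Conversely, let $V$ be finite-dimensional and irreducible, with regular weights. Since $sF$ lowers weights, some eigenvector is killed by $F$. Among such eigenvectors choose $u_0$, of weight $\alpha_0=(t,\ell)$, with $\operatorname{Re}t$ maximal. Put $u_j=(Fs)^ju_0$ and $\alpha_j=\alpha_0+j\delta$, and let $N$ be the first index with $u_N=0$. For $1\le j\le N$, the non-zero vector $su_{j-1}$ is an eigenvector of weight $-\alpha_j$. Hence $\alpha_j$ is regular and
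\[
Fu_j=F^2su_{j-1}=q(\alpha_j)\,su_{j-1}.
\]
This gives $q(\alpha_N)=0$ and, by maximality, $q(\alpha_j)\ne0$ for $0<j<N$. Also $q(\alpha_0)u_0=F^2u_0=0$. So the $\alpha_j$ form a segment $\sigma$, and
\[
v_j^+\mapsto \frac{u_j}{a_1\cdots a_j},\qquad v_{j+1}^-\mapsto \frac{su_j}{a_1\cdots a_j}\qquad(0\le j<N)
\]
is a non-zero homomorphism $M(\sigma)\to V$. Therefore $V$ is one of the listed modules.
\end{proof}

\subsection{Singular case}

At the pole we use an infinite chain with coefficients in the dual numbers $D=\mC[\epsilon]/(\epsilon^2)$.

\begin{prop}\label{sing}
Let $L\neq0$. A finite-dimensional irreducible representation in which the weight $0$ occurs exists if and only if $L$ and $\kappa$ are integers. It is then unique, its dimension is $2|L|+6|\kappa|$, and $X$ is not diagonalizable on it.
\end{prop}

\begin{proof}
Let $P$ be the free $D$-module on $v_j^+$ ($j\ge0$) and $v_j^-$ ($j\ge1$). Define $D$-linear operators by letting $s$ exchange $v_{j-1}^+$ and $v_j^-$, and by
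\begin{gather*}
Xv_j^\pm=\pm(j+\epsilon)v_j^\pm,\qquad \rho v_j^\pm=\omega^{\pm j}v_j^\pm,\\
Fv_j^-=v_j^+,\qquad Fv_j^+=q_j(j+\epsilon)\,v_j^-\qquad(j\ge1).
\end{gather*}
On the remaining weight space $P_0=Dv_0^+$, define $Y$ to be the $\mC$-linear map with
\begin{equation}\label{Y0}
Y(\epsilon v_0^+)=6\kappa L\,v_0^+,\qquad Yv_0^+=\frac{L^2+9\kappa^2}{6\kappa L}\,\epsilon v_0^+ .
\end{equation}
On $P_0$ we have $\rho=1$, $X^2=0$, $XY+YX=6\kappa L$ and $Y^2=L^2+9\kappa^2$, so~\eqref{R2} holds there. Proposition~\ref{key} applies to the other weights. Hence $P$ is a representation.

Let $V$ be a representation with $V_0\ne0$. Choose a non-zero $v\in V_0$ with $Xv=0$, and put $u=Yv/(6\kappa L)$. By~\eqref{R2} we have $\rho u=u$ and $Xu=v$, and $Y$ acts on $u,v$ as it does on $v_0^+,\epsilon v_0^+$ in~\eqref{Y0}. The map
\[
f(\epsilon)v_j^+\mapsto(Fs)^jf(X)u,\qquad f(\epsilon)v_{j+1}^-\mapsto s(Fs)^jf(X)u
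\]
therefore commutes with $Y$ on $P_0$. By \eqref{R1} and~\eqref{F} it also commutes with $s,\rho,X$, and with $F$ on the other weight spaces. So every irreducible $V$ with $V_0\ne0$ is a quotient of $P$.

Put $Q_j=\prod_{m=1}^jq_m(m+\epsilon)\in D$, with $Q_0=1$, so that $(sF)^jfv_j^+=Q_jfv_0^+$ for $f\in D$. Let $R$ be spanned by the vectors $fv_j^+$ and $fv_{j+1}^-$ with $Q_jf=0$. It has no component in $P_0$ and is stable under $s,\rho,X,F$, so it is a submodule. A weight vector outside $R$ is sent by some $(sF)^j$ or $(sF)^js$ to a non-zero vector of $P_0$. Such a vector generates $P_0$ under $X$ and $Y$, and hence generates $P$. As submodules are sums of their weight spaces, $P/R$ is the only irreducible quotient of $P$. It contains a copy of $P_0$, on which $X$ is a Jordan block, and
\[
\dim P/R=2\sum_{j\ge0}\dim Q_jD .
\]
This is finite exactly when $Q_j$ eventually contains two factors $\epsilon$. For $m\ge1$, the first factor of $q_m(t)$ in~\eqref{q} vanishes at $t=m$ exactly when $m=\pm L$. The second does so exactly when $m=\pm3\kappa$ and $3\mid m$. Each of these zeros is simple. So the dimension is finite if and only if $L,\kappa\in\mZ$. In that case $\dim Q_jD$ starts at $2$ and drops by one at $j=|L|$ and by one at $j=3|\kappa|$, so the sum is $|L|+3|\kappa|$.
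\end{proof}

\subsection{Unitary representations}

\begin{prop}\label{unit}
Let $\kappa$ be real. A representation in Proposition~\ref{reg} is unitary if and only if $L$ is real and $q(\alpha_j)>0$ for $0<j<N$. Those in Proposition~\ref{sing} are not unitary.
\end{prop}

\begin{proof}
In a unitary representation, $L$ is real and $X$ is diagonalizable, which excludes Proposition~\ref{sing}. Moreover, $B$ is self-adjoint, and hence so is $F$. The non-zero eigenvalues $q(\alpha_j)$ of $F^2$ are therefore positive.

Conversely, under the stated conditions the $a_j$ are real. The eigenvalues of $X$ are real too, because $\alpha_0$ is a zero of $q$. Declare the basis of $M(\sigma)$ orthonormal. Then $s,X,B,F$ are real symmetric matrices and $\rho$ is unitary, so $M(\sigma)$ and its submodules are unitary.
\end{proof}

\subsection{The list of representations}

It remains only to write down the segments. Let $E_N=\{2j-N \mid j=1,\dots,N-1\}$.

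\begin{theo}\label{main}
For $\kappa\ne0$, the following list contains every finite-dimensional irreducible representation of $\OS$ exactly once up to isomorphism. Here $N$ is a positive integer, all signs are independent, and $O_{123}$ acts as $\ii L$. The statements on unitarity are for real $\kappa$.
\begin{itemize}
\item[\rm(I)] For $\mu=\pm3\kappa$ and $L=\pm(N+\mu)$, one representation of dimension $2N$, provided that
\[
-2\mu\notin\{N,N+1,\dots,2N-1\}\cup\big(3\mZ\cap[1,2N]\big).
\]
It is unitary if and only if $\mu>-3/2$, or $N=1$, or $N=3$ and $\mu>-2$.

\item[\rm(II)] For $L=\pm N/2$, one representation of dimension $2N$, provided that $6\kappa\notin E_N\setminus3\mZ$. It is unitary if and only if $N\le2$, or $N$ is odd and $|\kappa|<1/6$, or $N$ is even and $|\kappa|<1/3$.

\item[\rm(III)] For $N$ odd and $L=\pm N/2$, two representations of dimension $N$, provided that $6\kappa\notin E_N\cap3\mZ$. They are unitary if and only if $N\le3$ or $|\kappa|<1/2$.

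\item[\rm(IV)] For $3\mid N$ and $6\kappa=\pm N$, two representations of dimension $N$ for each $L$ with $2L\notin E_{N+2}$ if $N$ is odd, and for $L=0$ if $N$ is even. They are unitary if and only if $N=3$, $L$ is real and $|L|>1/2$.

\item[\rm(V)] For $\kappa\in\mZ$ and $L\in\mZ\setminus\{0\}$, one representation of dimension $2|L|+6|\kappa|$. It is not unitary.
\end{itemize}
Families {\rm(I)--(IV)} are given by~\eqref{M} for the segments of length $N$ with $\alpha_0=(\mu,0)$, $(-N/2,N+1)$, $(-N/2,N)$ and $(-N/2,0)$ respectively.
\end{theo}

\begin{proof}
Family (V) is Proposition~\ref{sing}. For the others we apply Propositions \ref{reg} and~\ref{unit}. The zeros of $q$ are of two kinds. Those of the first kind are the non-zero weights $(\pm L,\ell)$. Those of the second kind are $(\pm3\kappa,0)$, counted as such only when $L^2\ne9\kappa^2$.

\emph{One end of each kind.} The segment is not symmetric. Passing to its opposite if necessary, we have $\alpha_0=(\mu,0)$ and $L^2=(N+\mu)^2$, and the condition $L^2\neq9\kappa^2$ reads $-2\mu\ne N$. No $\alpha_j$ may be $0$: for $j<N$ it would be a pole, and for $j=N$ it would not be a zero. This excludes $-2\mu\in6\mZ\cap[1,2N]$. Now
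\begin{equation}\label{qI}
q(\alpha_j)=(N-j)(N+j+2\mu)\times
\begin{cases} j(j+2\mu)/(j+\mu)^2&\text{if }3\mid j,\\ 1&\text{otherwise,}\end{cases}
\end{equation}
and its non-vanishing for $0<j<N$ gives the remaining exclusions in (I). For $N\ge2$, we have $q(\alpha_1)>0$ exactly when $2\mu>-N-1$, and then all factors $N+j+2\mu$ are positive. The factors $j+2\mu$ occur only for $N\ge4$, and they require $2\mu>-3$.

\emph{Both ends of the first kind.} Then $L=\pm N/2$ and $\alpha_0=(-N/2,\ell)$. With $m=2j-N\in E_N$,
\[
q(\alpha_j)=j(N-j)\times
\begin{cases}1-36\kappa^2/m^2&\text{if }m\equiv\ell-N \pmod 3,\\ 1&\text{otherwise.}\end{cases}
\]
Passing to the opposite changes the sign of $\ell-N$. So we may take $\ell=N+1$, which is not symmetric, or $\ell=N$, which is. Up to sign, the values of $m$ in the first line form $E_N\setminus3\mZ$ or $E_N\cap3\mZ$ respectively. We have a segment exactly when none of them is $0$ or $\pm6\kappa$, and positivity exactly when all satisfy $|m|>6|\kappa|$. This gives (II) and (III).

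\emph{Both ends of the second kind.} Then $\alpha_0=(-N/2,0)$, $3\mid N$, $6\kappa=\pm N$ and $2L\ne\pm N$, and the segment is symmetric. If $N$ is even, then $\alpha_{N/2}=0$ must be regular, so $L=0$. In that case $q(\alpha_j)=c_j^2-m^2/4$ is non-zero for $0<j<N$ and negative for $j=1$. If $N$ is odd, then $q(\alpha_j)$ is $L^2-m^2/4$, multiplied by the negative number $1-N^2/m^2$ when $3\mid j$. So we need $2L\notin E_N$. Positivity at $j=1$ means $2|L|>N-2$. This suffices for $N=3$, and it forces $q(\alpha_3)<0$ for $N>3$. This gives (IV).
\end{proof}

\section{Explicit realizations}\label{sec:expl}

The matrices of the original generators follow from \eqref{gens} and~\eqref{M}. Consider family (I) with $\mu=3\kappa>0$ and $N=n+1$, which exists and is unitary for every $n\ge0$. Here $L=\pm(n+1+3\kappa)$, and $a_k^2$ is given by~\eqref{qI}. Put $b_k=Lc_k/(k+3\kappa)$, and use the orthonormal basis $w_k^+=\ii^kv_k^+$, $w_k^-=sw_k^+$ for $0\le k\le n$. Since $O_+=\ii(F+B)s$, we get
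\begin{gather*}
O_0w_k^\pm=\pm\big(k+\tfrac12+3\kappa\big)w_k^\pm,\qquad G_{12}w_k^\pm=w_k^\mp,\qquad G_{123}w_k^\pm=\omega^{\pm(1-k)}w_k^\pm,\\
O_+w_k^+=a_{k+1}w_{k+1}^+-\ii\,b_{k+1}w_k^-,\qquad O_+w_k^-=-a_kw_{k-1}^-+\ii\,b_kw_k^+,
\end{gather*}
and $O_-=-G_{12}O_+G_{12}$. These are the representations of~\cite[Proposition 6]{DOV}, which are realized there on Dunkl monogenics.

The smallest members of family (IV) occur for $\kappa=\pm1/2$. Take $\kappa=1/2$, $a^2=L^2-\frac14$, $X=\operatorname{diag}(-\frac32,-\frac12,\frac12)$, $\rho=\operatorname{diag}(1,\omega,\omega^2)$ and
\begin{equation}\label{ex}
s=\begin{pmatrix}0&0&1\\0&\pm1&0\\1&0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}-L&0&0\\0&0&a\\0&a&0\end{pmatrix}.
\end{equation}
Then $C=\operatorname{diag}(\frac32,0,0)$, and \eqref{R1} and~\eqref{R2} hold for every $L$. The representation is irreducible when $a\ne0$. So the central element can vary continuously in a fixed dimension.

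\begin{rema}\label{rem:compare}\normalfont
With $N=n+1$, family (I) corresponds to case (a) of~\cite[Section 4]{DOV}. Families (II) and (III) with $N$ odd correspond to case (c), with the same bounds $1/6$ and $1/2$ for unitarity outside the lowest dimensions. There are three substantial differences.
\begin{enumerate}
\item The representations of dimension $2n+2$ in case (b) do not exist. In the notation of~\cite{DOV}, they require $O_-v_n^+$ to be a non-zero multiple of $v_n^-$. These vectors have $G_{123}$-eigenvalues $\omega^{\ell+n+1}$ and $\omega^{-\ell-n}$. They agree only for $\ell+n\equiv1\pmod 3$, which that case excludes. The two permitted values of $\ell$ instead occur together in one representation of dimension $4n+4$, namely (II) with $N=2n+2$.

\item Families (IV) and (V) are not constructed in~\cite{DOV}. For (IV), the omission can be checked directly from~\eqref{ex}.

\item The ladder operator of~\cite{DOV} is $K_+=\frac12(O_0O_++O_+O_0)=\ii XFs$. Its factor $X$ can vanish where $F$ is invertible. For this reason some integer values of $3\kappa$ prime to $3$ are excluded there from case (a), although the representation is irreducible. Likewise, for $\mu=-3\kappa$ the range of unitarity common to all $N$ is $\kappa<1/2$ rather than $\kappa<1/3$.
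\end{enumerate}
\end{rema}

\section{Conclusion}

In the generators~\eqref{gens}, the representation theory of $\OS$ is governed by the single function~\eqref{q}. Consecutive zeros give the irreducible representations on which $O_0$ is diagonalizable, and positivity between them is equivalent to unitarity. The pole contributes one further family, for integer $\kappa$. This yields the classification sought in~\cite{DOV}, with necessary and sufficient conditions for existence and unitarity in every dimension.

\begin{thebibliography}{99}

\bibitem{Bavula} V.V.~Bavula, Generalized Weyl algebras and their representations, \emph{St.\ Petersburg Math.\ J.} \textbf{4} (1993), 71--92.

\bibitem{Cherednik} I.~Cherednik, \emph{Double Affine Hecke Algebras}, London Math.\ Soc.\ Lecture Note Series 319, Cambridge University Press, 2005.

\bibitem{DGV} H.~De Bie, V.X.~Genest and L.~Vinet, A Dirac--Dunkl equation on $S^2$ and the Bannai--Ito algebra, \emph{Commun.\ Math.\ Phys.} \textbf{344} (2016), 447--464; arXiv:1501.03108.

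\bibitem{DLOV} H.~De Bie, A.~Langlois-R\'emillard, R.~Oste and J.~Van der Jeugt, Finite-dimensional representations of the symmetry algebra of the dihedral Dunkl--Dirac operator, \emph{J.\ Algebra} \textbf{591} (2022), 170--216; arXiv:2010.03381.

\bibitem{DOVsym} H.~De Bie, R.~Oste and J.~Van der Jeugt, On the algebra of symmetries of Laplace and Dirac operators, \emph{Lett.\ Math.\ Phys.} \textbf{108} (2018), 1905--1953; arXiv:1701.05760.

\bibitem{DOV} H.~De Bie, R.~Oste and J.~Van der Jeugt, The total angular momentum algebra related to the $\mathrm{S}_3$ Dunkl Dirac equation, \emph{Ann.\ Physics} \textbf{389} (2018), 192--218; arXiv:1705.08751.

\bibitem{DLO} M.~De Martino, A.~Langlois-R\'emillard and R.~Oste, The double dihedral Dunkl total angular momentum algebra, arXiv:2308.16366.

\bibitem{Dunkl} C.F.~Dunkl, Differential-difference operators associated to reflection groups, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{311} (1989), 167--183.

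\bibitem{GVZ} V.X.~Genest, L.~Vinet and A.~Zhedanov, The non-symmetric Wilson polynomials are the Bannai--Ito polynomials, arXiv:1507.02995.

\bibitem{Groenevelt} W.~Groenevelt, Fourier transforms related to a root system of rank 1, arXiv:math/0511079.

\bibitem{Huang} H.-W.~Huang, Finite-dimensional irreducible modules of the Bannai--Ito algebra at characteristic zero, arXiv:1910.11447.

\bibitem{LR} A.~Langlois-R\'emillard, The dihedral Dunkl--Dirac symmetry algebra with negative Clifford signature, arXiv:2209.06599.

\bibitem{Lusztig} G.~Lusztig, Affine Hecke algebras and their graded version, \emph{J.\ Amer.\ Math.\ Soc.} \textbf{2} (1989), 599--635.

\end{thebibliography}

\end{document}
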